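\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Pa}{\mathbf{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{The Growth Exponent of Loop-Erased Random Walk Among Planar Random Conductances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Loop-erased random walk is shown to have growth exponent $5/4$ on the supercritical
percolation cluster of $\bZ^2$, and more generally among supercritical i.i.d.\
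conductances with no moment condition. The uniform spanning tree of the cluster has volume
growth exponent $8/5$ and spectral dimension $16/13$.

\medskip
{\it Keywords: Loop-erased random walk; Percolation; Random conductance model;
Uniform spanning tree; Harmonic functions}

MSC 60K37, 60G50, 60J67
\end{abstract}

\section{Introduction}

Run a random walk on a graph in the plane until it is at distance $n$ from its starting
point, erase its loops in chronological order, and let $M_n$ be the number of steps which
remain. The loop-erased random walk (LERW) has {\em growth exponent} $\beta$ if the mean of
$M_n$ is $n^{\beta+o(1)}$.

For simple random walk on $\bZ^2$, Kenyon \cite{Ken} proved that $\beta=5/4$ by using domino
tilings. Lawler, Schramm and Werner \cite{LSW} identified the scaling limit of the path as
SLE$_2$, and Masson \cite{Mas} used this limit to obtain $\beta=5/4$ for bounded symmetric
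walks on planar lattices. Much more is now known on $\bZ^2$: see \cite{BM1} for tail bounds,
\cite{Law} for estimates up to constants, and \cite{LV} for convergence in the natural
parametrization. Barlow and Masson \cite{BM2} found the volume growth and the spectral
dimension of the uniform spanning tree of $\bZ^2$.

These results concern translation invariant walks. The value $5/4$ is expected to survive
disorder, and simulations on supercritical percolation clusters support this \cite{DR}.
Yadin and Yehudayoff \cite{YY} proved that LERW converges to SLE$_2$ on any planar graph on
which the walk converges to Brownian motion, and by \cite{BB,MP} this includes the
percolation cluster. See \cite{BLR,RY} for further work on spanning trees of such graphs.
However, convergence of curves does not control the number of steps (Example \ref{E:sub}).
As far as we know, the growth exponent has not been found for the percolation cluster,
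or for any other non-constant i.i.d.\ conductances. We determine it for all of them.

Let $(c_e)$ be i.i.d.\ random variables with values in $[0,\infty)$, indexed by the edges of
$\bZ^2$, and write $\bP$ for their law. An edge is {\em open} if $c_e>0$. Our only
assumption is
$$ \bP(c_e>0)>\tfrac12, $$
so that there is a unique infinite open cluster $\cC$. Given the conductances, $P^v$ is the
law of the walk $X$ which starts at $v$ and chooses each edge with probability proportional
to its conductance. Define $M_n$ as above, for the walk started at $0$.

\begin{theorem}\label{T:lerw}
For $\bP$-almost every environment with $0\in\cC$,
$$ \lim_{n\to\infty}\frac{\log E^0M_n}{\log n}=\frac54, \qquad\text{and}\qquad
\lim_{n\to\infty}\frac{\log M_n}{\log n}=\frac54\quad P^0\text{-a.s.} $$
\end{theorem}

This follows from an estimate for all paths of the spanning tree at once. Let $\cU$ be the
wired spanning forest of $\cC$ with weights $c_e$; the definition is recalled below.
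Write $\Pa$ for probabilities averaged over the environment, $|\gamma|$ for the number of
vertices of a path, and $\diam\gamma$ for its Euclidean diameter. Paths in a forest are
always self-avoiding.

\begin{theorem}\label{T:paths}
For each $\eps>0$ there is $c>0$ such that, for all large $n$, the following holds with
$\Pa$-probability at least $1-\exp(-n^c)$. Every path $\gamma$ of $\cU$ which lies in the
disc $B(0,n)$ and has at least one edge satisfies
$$ n^{-\eps}(\diam\gamma)^{5/4}\le|\gamma|\le n^{\eps}(\diam\gamma)^{5/4}. $$
\end{theorem}

Let $B_\cU(0,R)$ be the ball for the graph metric of $\cU$, and let $p^\cU_t$ be the
transition probabilities of simple random walk on $\cU$.

\begin{theorem}\label{T:ust}
$\Pa$-almost surely $\cU$ is connected, and on the event $\{0\in\cC\}$,
$$ |B_\cU(0,R)|=R^{8/5+o(1)},\qquad p^\cU_{2t}(0,0)=t^{-8/13+o(1)}. $$
In particular $\cU$ has spectral dimension $16/13$.
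\end{theorem}

We obtain exponents only, and do not prove estimates up to constants.

Our starting point is the paper of Barlow and Karl\i\ \cite{BK}. Motivated by an estimate in
\cite{Mas}, they proved a planar boundary Harnack principle for functions vanishing on a
connected set $K$, with a constant independent of $K$. Their main tool is a path-crossing
argument. If a harmonic function is large at a point, then it is large along a path from that
point to the boundary, and a Brownian motion which makes a loop has to cross this path.
The argument needs no regularity near the point in question. This suits the present problem,
where both the obstacle (a branch of the tree) and the medium are irregular. In Section
\ref{S:harm} we use it to pass from one typical starting point to every starting point and
every connected obstacle. Related uses of planarity appear in \cite{BB,YY,BLR}.

In Section \ref{S:one} these uniform estimates allow us to compare all paths of $\cU$ in a
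large square with SLE$_2$, at a fixed resolution. In Section \ref{S:growth} we iterate over
scales, using a bound for lattice animals in place of Masson's separation lemma. Comparison
with wired trees in disjoint regions, followed by an iteration over scales, was used in
\cite{ABNW}, building on \cite{AB}, to show that tree branches have dimension strictly
between $1$ and $2$. Here it yields the exact exponent. Theorem \ref{T:ust} is proved in
Section \ref{S:ust}.

\medskip
We write $B(x,r)$ for the open Euclidean disc, and identify a subset of the plane with the
lattice points it contains. All lattice paths use open edges. Set
$$ T_A=\min\{k\ge0:X_k\in A\},\qquad \tau_A=T_{A^c}. $$
A function $h$ is {\em harmonic} at $x$ if $\sum_y c_{xy}(h(y)-h(x))=0$. An {\em $s$-square}
is a set $x+[0,s)^2$ with $x\in s\bZ^2$, and a path {\em meets} it if it has a vertex there.
Constants $c,C$ may depend on the law of $c_e$.

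For bounded $A$, let $A^\circ$ be the set of vertices of $A$ joined by a path to $A^c$. Take
the open edges with an endpoint in $A^\circ$, and glue all their endpoints outside $A$ into
one root. The {\em wired tree} $\cU_A$ is a spanning tree of this graph, chosen with
probability proportional to the product of its conductances. Its law depends only on the
edges touching $A$. The {\em branch} $b_A(v)$ is the path in $\cU_A$ from $v$ to $A^c$, and
the {\em components} of $\cU_A$ are the subtrees left when the root is deleted. The forest
$\cU$ is the weak limit of $\cU_A\cap\cC$ as $A\uparrow\bZ^2$; see \cite{BLPS}.

We use the following known results. Curves are compared in the uniform distance modulo
reparametrization, and $\eta$ denotes radial SLE$_2$ in the unit disc, from a uniform
boundary point to $0$.

\begin{itemize}
\item[(A)] {\em Wilson's algorithm} \cite{Wil}. Given the union $F$ of the branches of any
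fixed set of vertices, the branch $b_A(v)$ stopped on $F\cup A^c$ has the law of the
loop-erasure of the walk from $v$ stopped on $F\cup A^c$.

\item[(B)] {\em Domination.} For fixed conductances and bounded $A$, there is a coupling in
which every edge of $\cU_A\cap\cC$ belongs to $\cU$. Indeed the two laws are determinantal,
for the span of the stars at vertices of $A\cap\cC$ and for the closed span of all stars
in $\cC$ respectively \cite{BLPS}, and inclusion of subspaces implies stochastic domination
\cite{Ly}.

\item[(C)] {\em Scaling limits.} Almost surely, for every $w\in\cC$, the curve
$\rho^{-1}(X[0,\tau_{B(w,\rho)}]-w)$ converges in $P^w$-law, as $\rho\to\infty$, to Brownian
motion stopped on the unit circle. This follows from the invariance principle of
\cite{ABDH} for the variable speed walk, which is a time change of $X$. By \cite{YY}, the
loop-erasure of this curve converges in law to the time reversal of $\eta$.

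\item[(D)] {\em Size of SLE$_2$.} Almost surely every non-trivial subarc of $\eta$ has
Hausdorff dimension $5/4$. (This is Beffara's theorem \cite{Bef}, together with the Markov
property and the local equivalence of radial and chordal SLE.) Also, for each integer
$k\ge1$,
\begin{equation}\label{e:area}
E\big[\,{\rm Area}\{z:\dist(z,\eta)<\rho\}^k\big]\le C_k\,\rho^{3k/4},\qquad 0<\rho<1.
\end{equation}
This comes from integrating the estimate of Mackey and Zhan \cite{MZ}: the curve started at
$1$ passes within distance $\rho$ of each of $z_1,\dots,z_k$ with probability at most
$C_k\prod_i(\rho/l_i)^{3/4}$, where $l_i=\dist(z_i,\{0,1,z_1,\dots,z_{i-1}\})$.
\end{itemize}

\section{Uniform estimates for harmonic functions on the cluster}\label{S:harm}

The first two lemmas hold for arbitrary conductances. We start with the discrete form of
\cite[Lemma 2.1]{BK}.

\begin{lemma}\label{L:level}
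Let $U$ be bounded, let $v\in U^\circ$, and let $h$ be harmonic at every vertex of $U$ in the
cluster of $v$. Then there is a path from $v$ to $U^c$ on which $h\ge h(v)$.
\end{lemma}

\begin{proof}
Let $S$ be the set of vertices which can be reached from $v$ by a path on which $h\ge h(v)$,
and suppose that $S\subset U$. Let $y$ maximize $h$ on $S$. No neighbour of $y$ along an open
edge has a larger value, so by harmonicity all such neighbours have the value $h(y)$, and
they belong to $S$. Repeating this, we find that $S$ is the whole cluster of $v$. This
contradicts $v\in U^\circ$.
\end{proof}

A {\em circuit about} a disc $\Delta$ is a segment of a curve whose trace separates $\Delta$
from infinity. Two circuits are {\em successive} if the second starts after the first ends.

\begin{lemma}[Path-crossing estimate]\label{L:cross}
Let $\Delta\subset\Delta'$ be discs. Suppose that for one vertex
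$w\in\Delta\cap(\Delta')^\circ$,
\begin{equation}\label{e:two}
P^w\big(X\text{ makes two successive circuits about $\Delta$ before }\tau_{\Delta'}\big)
\ge1-\eps .
\end{equation}
Then the following hold for every $v\in\Delta\cap(\Delta')^\circ$.

(a) If $0\le h\le1$ and $h$ is harmonic on $(\Delta')^\circ$, then $|h(v)-h(w)|\le\eps$.

(b) If $K$ is any path from $\Delta$ to the complement of $\Delta'$, then
\begin{equation}\label{e:hit}
P^v(\tau_{\Delta'}<T_K)\le\eps .
\end{equation}
\end{lemma}

\begin{proof}
By planarity, a circuit about $\Delta$ made before $\tau_{\Delta'}$ shares a vertex with every
path from $\Delta$ to the complement of $\Delta'$.

(a) Lemma \ref{L:level} gives such a path on which $h\ge h(v)$. The walk from $w$ hits it
before $\tau_{\Delta'}$ with probability at least $1-\eps$, so optional stopping gives
$h(w)\ge(1-\eps)h(v)\ge h(v)-\eps$. The same applies to $1-h$.

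(b) The function $f(y)=P^y(\tau_{\Delta'}<T_K)$ vanishes on $K$ and is harmonic on
$(\Delta')^\circ\setminus K$. We may assume $f(v)>0$. Lemma \ref{L:level}, with
$U=\Delta'\setminus K$, gives a path $\pi$ from $v$ to $U^c$ on which $f\ge f(v)$. It cannot
end on $K$, so it ends outside $\Delta'$. On the event in \eqref{e:two}, the first circuit
meets $\pi$ and the second meets $K$. Hence, by the strong Markov property at $T_\pi$,
$$ 1-\eps\le P^w\big(T_\pi<\tau_{\Delta'},\ X\text{ hits $K$ during }[T_\pi,\tau_{\Delta'})\big)
\le 1-f(v). \qedhere $$
\end{proof}

We now find vertices which satisfy \eqref{e:two}. Let $\mathcal W_k$ be the set of $w\in\cC$
such that, for all $\rho\ge\rho_k$, both laws in (C) are within Prokhorov distance $1/k$ of
their limits. We choose the constant $\rho_k$ so large that this stationary set has positive
density. By the ergodic theorem, almost surely for all large $r$, every disc of radius $r/k$
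with centre in $B(0,kr)$ meets $\mathcal W_k$. We can therefore choose $k(r)\to\infty$,
depending on the environment, so that for large $r$ this holds with $k=k(r)$, and also
$\rho_{k(r)}\le r/k(r)$. We call the vertices of $\mathcal W_{k(r)}$ {\em typical} at scale
$r$. Thus every point at distance $O(r)$ from $0$ is within $o(r)$ of a typical vertex, and
the limits in (C) hold uniformly over typical vertices when $\rho$ is of order $r$.

A curve which winds around $0$ and then crosses itself transversally makes a circuit about a
small disc, and so does every nearby curve. By the support theorem, scaling and Blumenthal's
law, Brownian motion from $0$ makes such stable circuits at arbitrarily small scales. So for
each $\eps>0$ there are $\kappa(\eps)\ge4$ and an open set of curves, of Brownian probability
greater than $1-\eps$, all of which make two successive circuits about $B(0,4/\kappa(\eps))$
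before leaving $B(0,\frac12)$. Apply this in the disc $B(w,\kappa(\eps)s/2)$. We find that, if
$s/r$ is fixed and $r$ is large, then
\begin{equation}\label{e:typ}
\text{\eqref{e:two} holds for $\Delta=B(y,s)$, $\Delta'=B(y,\kappa(\eps)s)$ and every typical
$w\in\Delta$.}
\end{equation}

Set $\kappa=\kappa(\frac12)$. We call $\Delta=B(y,s)$ {\em fair} if \eqref{e:hit} holds with
$\eps=\frac12$ and $\Delta'=B(y,\kappa s)$, for all $v$ and $K$ as in Lemma \ref{L:cross}.
Fairness depends only on the edges touching $\Delta'$.

\begin{lemma}\label{L:unif}
(a) Almost surely, for all large $s$, the disc $B(y,s)$ is fair whenever $|y|\le1$.
Consequently $\inf_y\bP(B(y,s)\text{ is fair})\to1$ as $s\to\infty$.

(b) Let $0<a<t<b$. Almost surely, as $r\to\infty$,
$$ P^v\big(\tau_{B(0,br)}<T_{B(0,ar)}\big)\to\frac{\log(t/a)}{\log(b/a)}, $$
uniformly over $v\in\cC$ with $tr\le|v|\le tr+1$.
\end{lemma}

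\begin{proof}
The first statement of (a) follows from \eqref{e:typ} with $r=s$ and Lemma \ref{L:cross}(b).
The second then follows by translation invariance.

For (b), let $h(v)$ be the probability in question and fix $\eps>0$. Let $s$ be a small
multiple of $r$, so that $B(v,\kappa(\eps)s)$ lies in the annulus. Choose a typical $w$ with
$|w-v|=o(r)$. Then $|h(v)-h(w)|\le\eps$ by \eqref{e:typ} and Lemma \ref{L:cross}(a). Since
$w$ is typical, $h(w)$ converges uniformly to the corresponding Brownian probability.
\end{proof}

\section{Paths of the wired tree at a single scale}\label{S:one}

The aim of this section is Proposition \ref{P:one}. We first record a standard bound for
greedy lattice animals; the argument goes back to \cite{CGGK}. An {\em animal} is a finite
connected subset of the full lattice $\bZ^2$. We use the same word for sets of $s$-squares.

\begin{lemma}\label{L:animal}
There is an absolute constant $C_0$ with the following property. Let $\ell\ge1$ be an integer
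and let $(\xi_x)_{x\in\bZ^2}$ take values in $\{0,1\}$. Suppose that $\bZ^2$ is divided into
$J$ classes, and that in each class every finite family of the $\xi_x$ is stochastically
dominated by independent Bernoulli$(\ell^{-2})$ variables. Then for $k\ge\ell$, the probability
that some animal $\Gamma\ni0$ of size $k$ has $\sum_{x\in\Gamma}\xi_x>C_0Jk/\ell$ is at most
$Je^{-k/\ell}$.
\end{lemma}

\begin{proof}
Divide $\bZ^2$ into $\ell\times\ell$ blocks. A tour of a spanning tree of $\Gamma$ can be cut
into at most $3k/\ell$ pieces of at most $\ell$ sites, and each piece meets at most four
blocks. So $\Gamma$ is covered by a connected set of at most $12k/\ell$ blocks, including the
block of $0$. There are at most $e^{Ck/\ell}$ such sets. For one of them, let $S$ be the sum of
the $\xi_x$ over its sites in one class. Then
$$ Ee^S\le(1+2\ell^{-2})^{12k\ell}\le e^{24k/\ell}. $$
Markov's inequality and a union bound give the result with $C_0=C+25$.
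\end{proof}

For the rest of this section $A=B(0,4r)$ and $b(v)=b_A(v)$. For $m\ge1$, form a set $W(m)$ by
choosing one vertex of $A^\circ$ from each $(r/m^2)$-square which lies in $B(0,3r)$ and meets
$A^\circ$. The choice depends only on the environment, and we take a typical vertex whenever
there is one. Thus $|W(m)|\le30m^4$. For fixed $m$, almost surely all vertices of $W(m)$ are
typical when $r$ is large.

Let $G(m)$ be the event that for every $u\in A^\circ\cap B(0,2r)$, the branch $b(u)$ meets
$\bigcup_{w\in W(m)}b(w)$ before it leaves $B(u,r/m)$. The next lemma adapts Schramm's
finiteness argument \cite{Sch}; compare \cite{BLR,RY}.

\begin{lemma}\label{L:net}
There are constants $s_*,c,C$ such that $\Pa(G(m)^c)\le Ce^{-cm}$ whenever $r/m^2\ge s_*$.
\end{lemma}

\begin{proof}
We may assume that $m$ is large. Call an $s$-square with centre $y$ fair if $B(y,s)$ is fair.
For $s\ge1$ the squares can be divided into $J=J(\kappa)$ classes, in each of which these
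events are independent. Let $\ell=\lceil2C_0J\rceil$. By Lemma \ref{L:unif}(a) there is
$s_*\ge1$ such that, for $s\ge s_*$, each square is unfair with probability at most
$\ell^{-2}$.

Let $s_i=2^{-i}r/m^2$ for $0\le i\le I$, where $I$ is the last index with $s_I\ge s_*$. Set
$$ m_i=2^{i/2}m/10,\qquad d_i=m_is_i,\qquad R_0=3r,\qquad R_{i+1}=R_i-2d_i. $$
Then $\sum_i2d_i<r/m$, so $R_i>2r$. Let $W_0=W(m)$. For $1\le i\le I$, let $W_i$ contain one
vertex of $A^\circ$ from each $s_i$-square which lies in $B(0,R_i)$ and meets $A^\circ$. Let
$W_{I+1}=A^\circ\cap B(0,2r)$. Then $|W_{i+1}|\le Cm^44^i$ for $0\le i\le I$. Write $F_i$ for
the union of the branches from $W_0\cup\dots\cup W_i$.

Fix $i\le I$. By Lemma \ref{L:animal}, outside an event of $\bP$-probability
$Cm^44^ie^{-cm_i}$, every animal of at least $m_i/4$ $s_i$-squares which meets $B(0,3r)$ has at
least half of its squares fair. Fix such an environment, condition on $F_i$, and run the walk
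from a vertex $w\in W_{i+1}$. Until it leaves $B(w,d_i/2)$ we start trials as follows. Wait
until the walk is in a fair square, with centre $y$ say, let it run until it leaves
$B(y,\kappa s_i)$, and then repeat. As $m$ is large, all the trials take place inside
$B(w,d_i)$.

The square in which a trial starts lies in $B(0,R_i)$ and meets $A^\circ$. It therefore
contains a vertex of $W_i$, whose branch lies in $F_i$ and leaves $B(y,\kappa s_i)$. By
fairness, the trial hits $F_i$ with conditional probability at least $\frac12$. Before leaving
$B(w,d_i/2)$ the walk meets at least $m_i/8$ fair squares, and each trial meets a bounded
number of squares. So there are at least $cm_i$ trials. By (A), the branch $b(w)$ leaves
$B(w,d_i)$ before meeting $F_i$ with probability at most $Ce^{-cm_i}$.

Now sum over $w$ and $i$. Outside an event of probability
$$ \sum_iCm^44^ie^{-cm_i}\le Ce^{-c'm}, $$
every $b(w)$ with $w\in W_{i+1}$ meets $F_i$ before leaving $B(w,d_i)$, for all $i\le I$. In that
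case the branch from any vertex of $F_{i+1}$ reaches $F_i$ within distance $2d_i$. Applying
this for $i=I,\dots,0$ gives $G(m)$.
\end{proof}

The limit (C) concerns a walk started at the centre of a disc, and we need to move the centre.
For a path $\gamma$ starting in $B(0,3r)$, let $\widehat\gamma$ be its initial segment up to its
last vertex in $B(0,3r)$.

\begin{lemma}\label{L:move}
Let $0<\theta\le\frac12$. Almost surely, for all large $r$, the following holds. If
$w\in\cC\cap B(0,3r)$, $b'(w)=b_{B(w,8r)}(w)$, and $\cE$ is any set of paths, then, given the
environment,
$$ P\big(\widehat b(w)\in\cE\big)\le2\theta+6\theta^{-1}P\big(\widehat{b'}(w)\in\cE\big). $$
\end{lemma}

\begin{proof}
We have $A\subset B(w,8r)\subset B(0,12r)$. Construct both branches by erasing the loops of one
walk from $w$. Set $A^-=B(0,(4-\theta)r)$, and define
\begin{align*}
H_1&=\{X\text{ avoids $B(0,3r)$ during }[\tau_{A^-},\tau_A]\},\\
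H_2&=\{X\text{ avoids $A^-$ during }[\tau_A,\tau_{B(0,12r)}]\}.
\end{align*}
By Lemma \ref{L:unif}(b), for large $r$ we have $P^w(H_1^c)\le2\theta$, and the conditional
probability of $H_2$ given $X[0,\tau_A]$ is at least $\theta/6$, whatever the exit point.

The vertices of a loop-erasure are visited in order by the walk. So on $H_1$ the path
$\widehat b(w)$ lies in $A^-$. If $H_2$ also holds, the rest of the walk erases no part of this
path and adds no vertex of $B(0,3r)$, so that $\widehat{b'}(w)=\widehat b(w)$. Hence
$$ P\big(\widehat{b'}(w)\in\cE\big)\ge\tfrac{\theta}{6}\,P\big(\widehat b(w)\in\cE,\ H_1\big),$$
which proves the lemma.
\end{proof}

Let $L$ be a large integer. We call the $(r/L)$-squares {\em small}.

\begin{lemma}\label{L:branch}
Let $\eps,a,\delta\in(0,1)$. For all large $L$, almost surely for all large $r$, every typical
$w\in B(0,3r)$ has the following properties.

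(a) With probability at least $1-8L^{-7}$, the path $\widehat b(w)$ meets at most
$L^{5/4+\eps}$ small squares.

(b) With probability at least $1-\delta$, every subpath of $\widehat b(w)$ of diameter at least
$ar$ meets at least $L^{5/4-\eps}$ small squares.
\end{lemma}

\begin{proof}
Translate by $-w$ and divide lengths by $8r$, so that small squares have side $1/(8L)$. Since $w$
is typical, $b'(w)$ can be coupled with the reversal of $\eta$ so that their distance tends to
$0$ in probability as $r\to\infty$, uniformly in $w$.

(a) If this distance is less than $1/(8L)$, every small square met by $b'(w)$ lies within
distance $1/L$ of $\eta$. The number of these squares is then at most
$64L^2\,{\rm Area}\{\dist(\cdot,\eta)<1/L\}$. By \eqref{e:area} it exceeds $L^{5/4+\eps}$ with
probability at most $C_kL^{-k\eps}+o(1)$. With $k>14/\eps$, this is less than $L^{-14}$ when $L$
and then $r$ are large. Now use Lemma \ref{L:move} with $\theta=L^{-7}$.

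(b) Cut $\eta$ into finitely many non-trivial arcs of diameter less than $a/100$. By (D) each has
lower box dimension at least $5/4$. So, with probability tending to $1$ as $L\to\infty$, each
contains at least $L^{5/4-\eps}$ points at mutual distances at least $1/L$. A subpath of $b'(w)$
of rescaled diameter at least $a/8$ is close to a subarc of $\eta$ which contains one of these
arcs. When the two curves are close enough, the subpath therefore meets at least $L^{5/4-\eps}$
small squares. So the property fails for $b'(w)$ with probability at most $\delta^2/48$ when $L$
and then $r$ are large. Use Lemma \ref{L:move} with $\theta=\delta/4$.
\end{proof}

Let $\cK$ be the set of components of $\cU_A$ which meet $B(0,2r)$. The next lemma is
deterministic.

\begin{lemma}\label{L:det}
(a) On $G(m)$ we have $|\cK|\le30m^4$.

(b) On $G(100k)$, every path of $\cU_A$ in $B(0,2r)$ of diameter at least $r/(4k)$ contains a
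subpath of $\widehat b(w)$ of diameter at least $r/(10k)$, for some $w\in W(100k)$.

(c) Suppose $\cU_A\cap\cC\subset\cU$. Then a path of $\cU$ meets each component of $\cU_A$ in a
single subpath, or not at all. If also $|\cK|\le k\le r/4$, then every path of $\cU$ in $B(0,2r)$
of diameter at least $r/2$ contains a path of $\cU_A$ of diameter at least $r/(4k)$.
\end{lemma}

\begin{proof}
(a) Each member of $\cK$ contains a vertex of $W(m)$.

(b) A path with endpoints $u,v$ is the union of initial segments of $b(u)$ and $b(v)$. One of
these has diameter at least $r/(8k)$. Its part before it joins some $b(w)$ has diameter at most
$r/(50k)$. The remainder has diameter at least $r/(10k)$, and belongs to $\widehat b(w)$ because
it lies in $B(0,2r)$.

(c) A component which meets $\cC$ is a subtree of $\cU$. Since $\cU$ has no cycles, a path of
$\cU$ cannot leave this subtree and return to it. Every vertex of $\cC\cap A$ lies in some
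component. So a path of $\cU$ in $B(0,2r)$ consists of at most $k$ paths of $\cU_A$, joined by
single edges. One of them has diameter at least $(r/2-k)/k\ge r/(4k)$.
\end{proof}

Fix $\eps\in(0,\frac12)$ and let $r$ be a multiple of $L$. We say that the $r$-square
$Q=x+[0,r)^2$ is
\begin{itemize}
\item {\em crowded} if some path of $\cU$ meets more than $L^{5/4+\eps}$ small squares of $Q$;
\item {\em smooth} if some path of $\cU$ in $B(x,2r)$, of diameter at least $r/2$, meets fewer
than $L^{5/4-\eps}$ small squares.
\end{itemize}
Divide the $r$-squares into $81$ classes according to the value of $x/r$ modulo $9$.

\begin{proposition}\label{P:one}
Let $\delta\in(0,1)$. For all large $L$ there is $r_0$ such that the following holds under $\Pa$
for all multiples $r\ge r_0$ of $L$. For any finite family of $r$-squares in one class, the
indicators that they are crowded are stochastically dominated by independent Bernoulli$(L^{-2})$
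variables. The indicators that they are smooth are stochastically dominated by independent
Bernoulli$(\delta)$ variables.
\end{proposition}

\begin{proof}
First take $Q=[0,r)^2\subset B(0,2r)$. Choose $m$ so that the bound in Lemma \ref{L:net} is at
most $\delta/4$, and set $k=30m^4$. We define two events in terms of $\cU_A$ alone.
\begin{itemize}
\item[$E_1$:] $|\cK|\le L^{\eps/2}$, and every path within a member of $\cK$ meets at most
$L^{5/4+\eps/2}$ small squares of $Q$.
\item[$E_2$:] $|\cK|\le k$, and every path of $\cU_A$ in $B(0,2r)$ of diameter at least $r/(4k)$
meets at least $L^{5/4-\eps}$ small squares.
\end{itemize}
If $\cU_A\cap\cC\subset\cU$ and $r\ge4k$, then Lemma \ref{L:det}(c) shows that $Q$ is not crowded
on $E_1$, and is not smooth on $E_2$.

Suppose that $G(L^{\eps/10})$ and $G(L)$ hold, and that $\widehat b(w)$ meets at most
$L^{5/4+\eps/3}$ small squares for each $w\in W(L)$. Then $|\cK|\le30L^{2\eps/5}$. Consider a path
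within a member of $\cK$, and let $u,v$ be its first and last vertices in $Q$. Its vertices in $Q$
lie on $b(u)\cup b(v)$. Moreover $b(u)\cap Q\subset B(u,r/L)\cup\widehat b(w)$ for some
$w\in W(L)$, and similarly for $v$. So the path meets at most $18+2L^{5/4+\eps/3}$ small squares
of $Q$. Thus $E_1$ holds if $L$ is large. By Lemmas \ref{L:net} and \ref{L:branch}(a),
$$ \limsup_{r\to\infty}\Pa(E_1^c)\le C\exp(-cL^{\eps/10})+30L^4\cdot8L^{-7}<L^{-2} $$
for large $L$.

By Lemma \ref{L:det}(a) and (b), the event $E_2$ holds if $G(m)$ and $G(100k)$ hold, and the
property in Lemma \ref{L:branch}(b) holds with $a=1/(10k)$ for every $w\in W(100k)$. We apply that
lemma with $\delta/(120(100k)^4)$ in place of $\delta$. For large $L$ this gives
$$ \limsup_{r\to\infty}\Pa(E_2^c)\le3\delta/4 . $$

Now take squares with corners $x_1,\dots,x_p$ in one class, and let $A_i=B(x_i,4r)$. No edge
touches two of these discs. The wired tree of $\bigcup_iA_i$ is therefore the union of the trees
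$\cU_{A_i}$, which are independent given the environment. Their laws depend on disjoint sets of
conductances, so they are also independent under $\Pa$. For each environment, (B) couples them
with $\cU$ so that $\cU_{A_i}\cap\cC\subset\cU$ for all $i$. The indicators of the translates of
$E_1^c$, and those of the translates of $E_2^c$, give the two dominations.
\end{proof}

\section{The growth exponent}\label{S:growth}

We now iterate Proposition \ref{P:one}. In this section constants may depend on $\eps$.

\begin{proof}[Proof of Theorem \ref{T:paths}]
Let $\eps\in(0,\frac12)$; we prove the theorem with $4\eps$ in place of $\eps$. Set
$\ell_0=\lceil162C_0\rceil$, and apply Proposition \ref{P:one} with $\delta=\ell_0^{-2}$. We take
$L$ so large that $L^\eps\ge50$ and $L^{1/4}\ge81C_0$, and we take $r_0$ to be an integer. Let
$r_j=r_0L^j$.

Let $H_n$ be the following event. For every $j\ge1$ with $r_j\le2n$, every animal of $k\ge n^\eps$
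$r_j$-squares which meets $B(0,n)$ contains at most $81C_0k/L$ crowded squares and at most $k/2$
smooth squares. Use Lemma \ref{L:animal} with $\ell=L$ and with $\ell=\ell_0$, and sum over $j$,
over $k$, and over a square of the animal which meets $B(0,n)$. For large $n$ this gives
$$ \Pa(H_n^c)\le Cn^2(\log n)\,e^{-cn^\eps}\le\exp(-n^{\eps/2}). $$

Assume $H_n$, and let $\gamma$ be a path of $\cU$ in $B(0,n)$ with at least one edge. The
$r_j$-squares met by $\gamma$ form an animal; let $N_j$ be its size. The sequence $N_j$ is
non-increasing, and
\begin{equation}\label{e:N0}
N_0\le|\gamma|\le r_0^2N_0 .
\end{equation}
We claim that if $j\ge1$ and $N_j\ge n^\eps$, then
\begin{equation}\label{e:step}
L^{5/4-2\eps}N_j\le N_{j-1}\le L^{5/4+2\eps}N_j .
\end{equation}
As $n$ is large, we have $4r_j<\diam\gamma\le2n$, so $H_n$ applies at scale $r_j$. A crowded
square contributes at most $L^2$ to $N_{j-1}$, and any other square at most $L^{5/4+\eps}$. Hence
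$$ N_{j-1}\le L^{5/4+\eps}N_j+81C_0LN_j\le2L^{5/4+\eps}N_j , $$
which gives the upper bound. Next, if $\gamma$ meets $Q=x+[0,r_j)^2$, then it also leaves
$B(x,2r_j)$, and so has a subpath in this disc of diameter at least $r_j/2$. If $Q$ is not smooth,
this subpath meets at least $L^{5/4-\eps}$ of the $r_{j-1}$-squares. Each of those is counted for
at most $25$ squares $Q$. So $N_{j-1}\ge L^{5/4-\eps}N_j/50$, and \eqref{e:step} is proved.

If $N_0<n^\eps$, then $1\le\diam\gamma\le|\gamma|\le r_0^2n^\eps$, and the conclusion is
immediate. Otherwise let $i$ be the last index with $N_i\ge n^\eps$. Then
$N_i\le L^2N_{i+1}\le L^2n^\eps$, and
$$ r_i\le\diam\gamma\le2r_iN_i\le Cn^\eps r_i . $$
Multiplying the inequalities \eqref{e:step} for $1\le j\le i$, and using \eqref{e:N0}, we obtain
$$ c\,\big(n^{-\eps}\diam\gamma\big)^{5/4-2\eps}\le|\gamma|\le Cn^\eps(\diam\gamma)^{5/4+2\eps}. $$
Since $\diam\gamma\le2n$, the ratio $|\gamma|/(\diam\gamma)^{5/4}$ lies between $n^{-4\eps}$ and
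$n^{4\eps}$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:lerw}]
Let $0\in\cC$. By (A), $M_n+1$ has the law of $|b_{B(0,n)}(0)|$. In the coupling (B) this branch
is a path of $\cU$ in $B(0,2n)$, and its diameter lies between $n$ and $4n$. Let
$$ q_n=P^0\big(M_n\notin[n^{5/4-\eps},n^{5/4+\eps}]\big). $$
By Theorem \ref{T:paths}, applied with $\eps/2$, the $\bP$-mean of $q_n1_{\{0\in\cC\}}$ is at most
$\exp(-n^c)$ for large $n$. So $\sum_nn^2q_n<\infty$ almost surely on $\{0\in\cC\}$. The
Borel--Cantelli lemma gives the almost sure limit. Since $M_n\le Cn^2$, we also have
$$ (1-q_n)\,n^{5/4-\eps}\le E^0M_n\le n^{5/4+\eps}+Cn^2q_n , $$
which gives the limit for the mean.
\end{proof}

\begin{example}\label{E:sub}
{\rm On a general planar graph the scaling limit does not determine the growth exponent. Let
$a>0$. Subdivide each edge $e$ of $\bZ^2$ into $k_e=\lceil(1+\dist(0,e))^a\rceil$ edges, each of
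conductance $k_e$. Observed at its successive distinct positions in $\bZ^2$, the walk is simple
random walk. So the walk and its loop-erasure have the usual limits as curves. Stop the walk at
its first visit to $\bZ^2\setminus B(0,n)$. Its loop-erasure is the subdivision of the usual LERW,
and by Theorem \ref{T:paths} with $c_e\equiv1$ it has $n^{5/4+a+o(1)}$ steps.}
\end{example}

\section{Volume growth and spectral dimension of the spanning tree}\label{S:ust}

We need two lemmas before the proof of Theorem \ref{T:ust}. We work on the event $\{0\in\cC\}$.
By the Borel--Cantelli lemma, almost surely the conclusion of Theorem \ref{T:paths} holds for each
$\eps>0$ and all large $n$.

\begin{lemma}\label{L:vol}
Almost surely $\cU$ is connected and $|B_\cU(0,R)|=R^{8/5+o(1)}$.
\end{lemma}

\begin{proof}
Theorem \ref{T:paths} gives
\begin{equation}\label{e:incl}
B_\cU(0,R)\subset B(0,R^{4/5+o(1)}),
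\end{equation}
and hence the upper bound on the volume.

Fix $\delta>0$, and let $A=B(0,n^{1+\delta})$ and $x\in\cC\cap B(0,n)$. By (A), the probability
that $0$ and $x$ lie in different components of $\cU_A$ is at most the probability that a walk
from $x$ leaves $A$ without hitting $b_A(0)\cap A$. By Lemma \ref{L:unif}(a), for large $n$ all the
discs $B(0,(\kappa+1)^in)$, $i\ge0$, are fair. Using them in turn, we bound this probability by
$n^{-c\delta}$. By (B), given the environment, $x$ is joined to $0$ by a path of $\cU$ in $A$ with
probability at least $1-n^{-c\delta}$. Letting $n\to\infty$ shows that $\cU$ is connected on
$\{0\in\cC\}$, and hence almost surely, by translation invariance.

By Markov's inequality and the Borel--Cantelli lemma, for all large dyadic $n$ at least half of the
vertices of $\cC\cap B(0,n)$ are joined to $0$ in this way. By the ergodic theorem there are at
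least $cn^2$ of them. By Theorem \ref{T:paths} they are within tree distance
$n^{5(1+\delta)/4+o(1)}$ of $0$. As $\delta$ is arbitrary, the lower bound follows.
\end{proof}

Give the edges of $\cU$ unit resistance, and let $\mathcal R_n$ be the effective resistance in
$\cU$ between $0$ and the complement of $B(0,2n)$.

\begin{lemma}\label{L:res}
Almost surely $\mathcal R_n\ge n^{5/4-o(1)}$.
\end{lemma}

\begin{proof}
Fix $\delta\in(0,\frac1{10})$. We use Section \ref{S:one} with $r=n$ and $k=30n^{4\delta}$, and
couple $\cU_A$ with $\cU$ by (B). Outside an event whose probability is summable in $n$, the events
$G(n^\delta)$ and $G(100k)$ hold, and so does the conclusion of Theorem \ref{T:paths} in $B(0,5n)$
with $\eps=\delta$.

Call a path of $\cU$ from $B(0,n)$ to the complement of $B(0,2n)$ a crossing. By Lemma \ref{L:det},
each crossing contains a subpath of diameter at least $n/(10k)$ of one of at most $Ck^4$ branches
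$b(w)$ with $w\in\cC$. These branches are paths of $\cU$. So each has at most $Cn^{5/4+\delta}$
vertices, while each such subpath has at least $cn^{-\delta}(n/k)^{5/4}$. Therefore, almost surely
for large $n$, there are at most $Ck^{21/4}n^{2\delta}\le n^{24\delta}$ disjoint crossings.

By \eqref{e:incl}, $B_\cU(0,t_n)\subset B(0,n)$ for some integer $t_n=n^{5/4-o(1)}$. Root $\cU$ at
$0$. For $1\le t\le t_n$, consider the edges from depth $t-1$ to those vertices at depth $t$ which
have a descendant outside $B(0,2n)$. These edges separate $0$ from the complement of $B(0,2n)$.
They lead to disjoint crossings, so there are at most $n^{24\delta}$ of them. The Nash-Williams
inequality gives $\mathcal R_n\ge t_nn^{-24\delta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ust}]
Only the return probability remains. The passage from volume and resistance to the heat kernel is
standard (see \cite{BCK,KM}), and we include the short argument. Here degrees, distances and walks
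refer to $\cU$.

Let $f(y)=(p^\cU_{2t}(0,y)+p^\cU_{2t+1}(0,y))/\deg y$. By the spectral theorem and the inequality
$\lambda^{2t}(1-\lambda^2)\le1/t$ on $[-1,1]$, the Dirichlet energy of $f$ is at most $f(0)/t$.
Some $y\in B_\cU(0,R)$ has $f(y)\le2/|B_\cU(0,R)|$. The Cauchy--Schwarz inequality along the path
from $0$ to $y$ gives $|f(0)-f(y)|^2\le Rf(0)/t$. Hence
$$ f(0)\le\frac{4}{|B_\cU(0,R)|}+\frac Rt . $$
Taking $R=t^{5/13}$ and using Lemma \ref{L:vol}, we get $p^\cU_{2t}(0,0)\le t^{-8/13+o(1)}$.

For the lower bound, let $U$ be the component of $0$ in $\cU\cap B(0,2n)$, let $\tau$ be the exit
time from $U$, and let $g$ be the Green density of the walk killed at $\tau$. A unit current is at
most $1$ on each edge, so $g(0,y)\ge\mathcal R_n/2$ on $B_\cU(0,\mathcal R_n/2)$. Lemmas
\ref{L:vol} and \ref{L:res} then give $E^0\tau\ge n^{13/4-o(1)}$. On the other hand, $g(y,y)$ is at
most the length of a path from $y$ to $U^c$. So, by Theorem \ref{T:paths},
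$$ \max_yE^y\tau\le4|U|\max_yg(y,y)\le n^{13/4+o(1)} . $$
Given a small $\delta>0$, let $n$ be the least integer with $n^{13/4-\delta}\ge t$. The Markov
property gives $E^0\tau\le t+P^0(\tau>t)\max_yE^y\tau$, and so $P^0(\tau>t)\ge n^{-o(1)}$.
Finally, by reversibility and the Cauchy--Schwarz inequality,
$$ p^\cU_{2t}(0,0)\ge\frac{P^0(\tau>t)^2}{4|U|}\ge n^{-2-o(1)} . $$
Letting $\delta\to0$ completes the proof.
\end{proof}

\end{document}
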